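\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hf}{\tfrac12}
\newcommand{\qt}{\tfrac14}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Casimir energy of the Heisenberg spin-$\frac12$ chain\\[4pt]
with arbitrary boundary fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The ground state energy of the antiferromagnetic Heisenberg chain of $N$ spins
with two arbitrary non-zero boundary fields is determined up to an error
$o(1/N)$. It is proven that the surface term is independent of the angle between
the fields, and that the $1/N$ term has the conformal form, with central charge
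$1$ and a weight quadratic in the angle. Nothing is assumed about the location of
Bethe roots or of zeros of the transfer matrix. A solution of the functional
relations of the off-diagonal Bethe Ansatz is constructed for large imaginary
angle and is shown to be the lowest eigenvalue. A Lee--Yang theorem for the angle
then carries its asymptotics to all physical angles.

\medskip\noindent{\it PACS:} 75.10.Pq, 02.30.Ik, 11.25.Hf
\end{abstract}

\section{Introduction}

The subject of this paper is the ground state energy of the Heisenberg chain with
a field of arbitrary strength and direction at each end,
\begin{equation}\label{H}
H=\sum_{j=1}^{N-1}\vec\sigma_j\cdot\vec\sigma_{j+1}
 +\vec h_1\cdot\vec\sigma_1+\vec h_N\cdot\vec\sigma_N ,
\end{equation}
where $\vec\sigma_j$ are the Pauli matrices on site $j$ and $N\ge2$. The energy
per site tends to $1-4\ln2$ \cite{YY}. Conformal field theory predicts that the
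bulk and surface terms are followed by a universal Casimir term
$\pi v_F(h-c/24)/N$ \cite{BCN}. Here $v_F=2\pi$ and $c=1$, and the weight $h$
should depend on the relative direction of the boundary fields \cite{Aff}. For
collinear fields the ordinary Bethe Ansatz applies, and the expansion was derived
by root density methods \cite{HQB,ABBBQ,GMN}. For non-collinear fields the chain
is still integrable \cite{Skl}, but it has no $U(1)$ symmetry and those methods
are not available.

The off-diagonal Bethe Ansatz (ODBA) describes the eigenvalues of the transfer
matrix by functional relations, or by an inhomogeneous $T-Q$ relation
\cite{CYSW}. Zhang, Li, Cao, Yang, Shi and Wang \cite{Z1,Z2} showed that this
description can be read backwards. After suitable gauge transformations, an
eigenstate is retrieved from any given solution through its components in a
separation of variables (SoV) basis; see also \cite{FSW,KMN}. The large $N$
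analysis has remained difficult, because one has to know which solution is the
ground state. The surface energy was studied in \cite{NW,QCYSW} with the help of
root patterns, and such patterns continue to be explored numerically \cite{Ji}.
The works closest to ours are \cite{FGSW,FKWZ}. In the first, the fusion
hierarchy is turned into infinitely many integral equations. In the second, three
coupled equations are derived from the ODBA and their finite-size behaviour is
studied. Both rely on analyticity properties read off from numerical data. For
the periodic XXZ chain in a non-zero magnetic field, the conformal form of the
spectrum was proven in \cite{Koz}. We know of no proof of the Casimir term for
the chain (\ref{H}) at any angle.

Put $p=1/|\vec h_1|$ and $q=1/|\vec h_N|$. Let $\varphi\in[0,\pi]$ be the angle
between the fields, and set
\begin{equation}\label{psi}
\psi=\varphi\quad(N\text{ odd}),\qquad \psi=\pi-\varphi\quad(N\text{ even}).
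\end{equation}
Define
\begin{equation}\label{eN}
e_N=N(1-4\ln2)+\pi-1-2\ln2+g(p)+g(q),\qquad
g(c)=\frac1c-2\sum_{k\ge0}\frac{(-1)^k}{c+k}.
\end{equation}

\begin{Theorem}\label{main}
Fix $0<p,q<\infty$. As $N\to\infty$, the ground state energy of (\ref{H}) is
\begin{equation}\label{result}
E_{\rm gs}=e_N+\frac1N\Big(\frac{\psi^2}{2}-\frac{\pi^2}{12}\Big)
+o\Big(\frac1N\Big),
\end{equation}
uniformly in $\psi\in[0,\pi]$.
\end{Theorem}

Thus $c=1$ and $h=(\psi/2\pi)^2$. This is the form expected from
\cite{Aff,FKWZ}, and our contribution is its proof. The retrieval idea of
\cite{Z1,Z2} is what frees us from root patterns. Since every solution of the
functional relations belongs to an eigenstate, we may manufacture a solution with
the analyticity we want and identify the state afterwards. We do so for a large
imaginary angle, where the fusion hierarchy can be solved by a contraction,
uniformly in $N$. We return to real angles by a theorem of Lee--Yang type.

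Section 2 recalls the functional relations, passes to the homogeneous chain and
fixes a gauge. In section 3 we solve the fusion hierarchy at large imaginary
angle and identify the resulting eigenvalue. Section 4 contains the asymptotic
analysis and the proof of Theorem \ref{main}. Section 5 gives concluding remarks.
The technical proofs are collected in Appendices A--D.

\section{ODBA relations}

Let $\vec n_\pm\in\mathbb C^3$ satisfy $\vec n_\pm\cdot\vec n_\pm=1$ and
$\vec n_-\cdot\vec n_+=\cos\varphi$. With $\mathcal P$ the permutation operator,
put
\[
R(u)=u+\mathcal P,\qquad K^-(u)=p+u\,\vec n_-\cdot\vec\sigma,\qquad
K^+(u)=q+(u+1)\,\vec n_+\cdot\vec\sigma .
\]
The double-row transfer matrices with inhomogeneities $\xi_j$,
\[
t(u)={\rm tr}_0\big\{K_0^+(u)R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1)
K_0^-(u)R_{01}(u+\xi_1)\cdots R_{0N}(u+\xi_N)\big\},
\]
commute with each other \cite{Skl}. When all $\xi_j=0$, one has $t(0)=2pq$ and
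\begin{equation}\label{Ht}
H=\frac{t'(0)}{2pq}-N,\qquad \vec h_1=\vec n_-/p,\quad \vec h_N=\vec n_+/q .
\end{equation}
Let $a(u)=\frac{2u+2}{2u+1}(u+p)(u+q)\prod_j\big((u+1)^2-\xi_j^2\big)$.
The polynomial $t(u)$ obeys the operator identities \cite{CYSW}
\begin{equation}\label{odba}
\begin{gathered}
t(-u-1)=t(u),\qquad t(u)=2\cos\varphi\;u^{2N+2}+\text{lower powers},\\
t(0)=a(0),\qquad t(\xi_j)\,t(-\xi_j)=a(\xi_j)\,a(-\xi_j),\quad j=1,\dots,N.
\end{gathered}
\end{equation}
We use the following converse \cite{Z1,FSW,KMN}, whose XXZ version is treated in
\cite{Z2}: {\it for generic $\xi_1,\dots,\xi_N,p,q,\varphi$, every scalar
polynomial obeying (\ref{odba}) is the eigenvalue of $t(u)$ on a common
eigenvector.} In the gauge where $K^+$ is diagonal, the SoV components of that
vector are explicit products of values of the polynomial.

From now on we use the variable $v=u+\hf$, and we write $F^\pm(v)=F(v\pm\hf)$ and
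$D(v)=(p^2-v^2)(q^2-v^2)$.

\begin{Proposition}\label{hom}
Let all $\xi_j=0$. An even polynomial $T(v)$ is an eigenvalue of $t(v-\hf)$ if
and only if
\begin{equation}\label{rel}
\begin{gathered}
T(v)=2\cos\varphi\;v^{2N+2}+\text{\rm lower powers},\qquad T(\hf)=2pq,\\
(\qt-v^2)\,T^+T^--(1-v^2)^{2N+1}D(v)=O(v^{2N+2})\quad(v\to0).
\end{gathered}
\end{equation}
The corresponding eigenvalue of $H$ is $T'(\hf)/T(\hf)-N$.
\end{Proposition}

\Proof The last two relations in (\ref{odba}) imply that the even polynomial
$(\qt-u^2)\big(t(u)t(-u)-a(u)a(-u)\big)$ is divisible by
$u^2\prod_j(u^2-\xi_j^2)$. Letting $\xi_j\to0$ gives necessity.

For the converse, note that the first three relations in (\ref{odba}) define an
affine space of dimension $N$. Divisibility imposes $N$ quadratic equations on
this space, and they depend holomorphically on all parameters. At $\xi_j=0$, a
common zero of their homogeneous parts is an even polynomial $\tilde T$ of degree
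at most $2N$ with $\tilde T(\hf+v)\tilde T(\hf-v)=O(v^{2N+2})$. It vanishes to
order $N+1$ at both points $\pm\hf$, so $\tilde T=0$. Hence (\ref{rel}) has
finitely many solutions.

An isolated zero of a holomorphic map $\mathbb C^N\to\mathbb C^N$ persists under
small perturbations. So each solution $T$ is a limit of solutions with generic
parameters. These have common eigenvectors of norm one, and any limit point of
those vectors is an eigenvector with eigenvalue $T$. \QED

Next we fix the gauge. Place both fields in the $xy$ plane and rotate the spins
on the even sites by $\pi$ about the $z$ axis. For
$\cos\varphi=(-1)^{N+1}\cosh\theta$ the Hamiltonian then takes the form
\begin{equation}\label{Hth}
H(\theta)=\sum_{j=1}^{N-1}\big(\sigma^z_j\sigma^z_{j+1}-\sigma^x_j\sigma^x_{j+1}
-\sigma^y_j\sigma^y_{j+1}\big)-\frac1p\,\sigma_1^x
-\frac1q\big(e^{\theta}\sigma_N^++e^{-\theta}\sigma_N^-\big).
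\end{equation}
The physical chain has $\theta=i\psi$, with $\psi$ as in (\ref{psi}). For real
$\theta$ the off-diagonal entries of $H(\theta)$ are non-positive and the matrix
is irreducible. By the Perron--Frobenius theorem, its eigenvalue of smallest real
part is real and simple. We call it $E_N(\theta)$.

The off-diagonal part of (\ref{Hth}) consists of $N+1$ moves and their reverses:
raising spin $N$, carrying an up spin from site $j+1$ to site $j$, and lowering
spin $1$. Conjugation by a diagonal matrix spreads $\theta$ so that each move
carries the factor $e^{\theta/(N+1)}$ and each reverse move the inverse factor.
We call this the {\it uniform gauge}.

\section{Fusion hierarchy and the associated integral equations}

In this section $\theta$ is real and large. Constants denoted by $C$ may depend
on $p$ and $q$, but not on $N$, $\theta$ or the fusion level. We call the
imaginary axis $v=ix$ {\it the line}, and we put $S=\{|\re v|<\frac13\}$.

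Let $J_j=\{1-j,3-j,\dots,j-1\}$ and $T_0=(-v^2)^N$. We look for even functions
$T_1,T_2,\dots$ that satisfy the fusion hierarchy (cf.\ \cite{MN,FGSW})
\begin{gather}
(\qt-v^2)\,T_j^+T_j^-=-v^2\,T_{j-1}T_{j+1}+\Delta_j,\qquad j\ge1,\label{Tsys}\\
\Delta_j(v)=\big(\qt(j+1)^2-v^2\big)^{2N+1}\prod_{k\in J_j}D\big(v+\tfrac k2\big),
\notag
\end{gather}
and take the values
\begin{equation}\label{val}
T_j(\hf)=2(-1)^{N(j+1)}\big(\tfrac{j+1}2\big)^{2N+1}\Pi_j,\qquad
\Pi_j=\prod_{k\in J_j}\big(p+\tfrac k2\big)\big(q+\tfrac k2\big).
\end{equation}
Let $\varsigma_j\in\{0,\pm1\}$ be the sign of the right side of (\ref{val}).

We start from explicit reference functions. Put
\[
f_c(v)=\sqrt2\,\frac{\Gamma\big(\hf(v+c+\frac32)\big)}{\Gamma\big(\hf(v+c+\hf)\big)},
\qquad f=\frac{f_1^{2N+1}f_pf_q}{f_{1/2}},\qquad
b_j(v)=\prod_{m=1}^{j-1}\big(\qt m^2-v^2\big),
\]
\begin{equation}\label{T0}
T_j^{0}(v)=b_j(v)\,f\big(\tfrac{j-1}2+v\big)f\big(\tfrac{j-1}2-v\big),\qquad j\ge1 .
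\end{equation}
The function $f$ is holomorphic and zero-free for $\re v\ge-\hf$, and
$f_c^+f_c^-=v+c$. It follows that
\begin{equation}\label{free}
(\qt-v^2)T_1^{0+}T_1^{0-}=\Delta_1,\qquad
(\qt-v^2)T_j^{0+}T_j^{0-}=-v^2T^0_{j-1}T^0_{j+1}\quad(j\ge2).
\end{equation}
The terms of (\ref{Tsys}) omitted in (\ref{free}) are measured by two ratios. On
the line, the identity $|f_1(ix-\hf)|^2=x\coth\frac{\pi x}2$ gives
\begin{equation}\label{W}
W(x):=\frac{-v^2T_0T_2^0}{\Delta_1}
=\Big|\tanh\frac{\pi x}2\Big|^{2N+1}\,
\frac{|x|\,|f_{1/2}(ix-\hf)|^2}{|f_p(ix-\hf)f_q(ix-\hf)|^2}.
\end{equation}
The last fraction is bounded, independent of $N$, and tends to $1$ as
$|x|\to\infty$. For $j\ge2$ all dependence on $N$ cancels:
\begin{equation}\label{U}
U_j(v):=\frac{\Delta_j}{-v^2T^0_{j-1}T^0_{j+1}}
=\frac{\prod_{k\in J_j,\,k<j-1}\big((p+\frac k2)^2-v^2\big)\big((q+\frac k2)^2-v^2\big)}
{-v^2\,b_{j-1}(v)\,b_j(v)} .
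\end{equation}
This function is positive on the line for $x\ne0$, and it tends to $1$ at
infinity.

We now make the ansatz
\begin{equation}\label{ans}
T_j=T_j^0\,e^{(j-1)\theta+\rho_j},\qquad j\ge1 .
\end{equation}
The unknown $\rho=(\rho_j)$ lies in the set $\mathcal B$ of uniformly bounded
sequences of even holomorphic functions on $S$ that are real on the line and
satisfy $\re\rho_j\ge-1$. To $\rho$ we attach
\begin{equation}\label{ell}
\ell(x)=\ln\big(1+W(x)e^{\theta+\rho_2(ix)}\big),\qquad
\gamma_k(v)=-v^2U_k(v)\,e^{-2(k-1)\theta-\rho_{k-1}-\rho_{k+1}}\quad(k\ge2).
\end{equation}
For large $\theta$, Appendix A provides a unique factorization
\begin{equation}\label{fac}
v^2-\gamma_k(v)=(v^2-\kappa_k^2)\,e^{m_k(v)},
\end{equation}
where $m_k$ is small and holomorphic on $S$, and $\kappa_k$ is small, real and of
sign $\varsigma_k$. A negative $\kappa_k$ will put a pair of zeros of $T_k$
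inside the strip $|\re v|<\hf$. This is the mechanism familiar from \cite{DT}.

For a bounded function $h(y)$ on the line $v=iy$, define
\[
(P_nh)(v)=\frac1{2\pi}\int_{\mathbb R}\frac{n\,h(y)\,dy}{\qt n^2-(v-iy)^2}\quad(n\ge1),
\qquad
(sh)(v)=\int_{\mathbb R}\frac{h(y)\,dy}{2\cos\pi(v-iy)},
\]
and let $P_0$ be the identity. For $|\re v|<\hf$ both kernels have positive real
part. On the line they act as even convolutions of mass $1$ and $\hf$
respectively. Let
\[
I(j,k)=\{|j-k|+1,\ |j-k|+3,\ \dots,\ j+k-3\}.
\]
This set has $\min(j,k)-1$ elements, so it is empty for $j=1$. Our integral
equations, which resemble those of the thermodynamic Bethe Ansatz \cite{Tak}, are
\begin{equation}\label{NLIE}
\rho_j=P_{j-1}s\ell+\sum_{k\ge2}\ \sum_{n\in I(j,k)}M_{k,n},\qquad
M_{k,n}=P_nm_k+\ln\frac{(\frac n2+\kappa_k)^2-v^2}{\qt n^2-v^2}.
\end{equation}

\begin{Proposition}\label{exist}
There is a $\theta_0$, depending only on $p$ and $q$, such that for all
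$\theta\ge\theta_0$ and all $N$ the system (\ref{NLIE}) has a unique solution in
$\mathcal B$. It is continuous in $\theta$ and satisfies
$\sup_j\sup_S|\rho_j|\le C(1+\theta)$.
\end{Proposition}

The proof is given in Appendix A. The next statement, proven in Appendix B,
describes the solution at large $x$.

\begin{Proposition}\label{lim}
Let $\theta\ge\theta_0$. For fixed $N$, one has $\rho_1(ix)\to\ln(2\cosh\theta)$
as $x\to\infty$. Moreover, with $x_N=\pi^{-1}\ln4N$, the functions $\ell(x_N+X)$
converge pointwise as $N\to\infty$ to a function $L_1(X)$ with
\begin{equation}\label{dilog}
\int_{\mathbb R}L_1(X)\,e^{-\pi X}\,dX=\frac\pi6+\frac{\theta^2}{\pi}.
\end{equation}
\end{Proposition}

So far $T_1$ is only a function on a strip. In Appendix C we prove that it is in
fact a polynomial.

\begin{Proposition}\label{poly}
For $\theta\ge\theta_0$, the function $T_1=T_1^0e^{s\ell}$ extends to an even
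polynomial. It satisfies (\ref{rel}) with $\cos\varphi=(-1)^{N+1}\cosh\theta$ and
has no zeros in $|\re v|<\hf$.
\end{Proposition}

By Proposition \ref{hom}, an eigenstate can be retrieved from $T_1$. It remains
to find out which one.

\begin{Proposition}\label{PF}
For $\theta\ge\theta_0$ one has $T_1'(\hf)/T_1(\hf)-N=E_N(\theta)$.
\end{Proposition}

\Proof Denote the left side by $\mathcal E(\theta)$. It is a real eigenvalue of
$H(\theta)$ and is continuous in $\theta$, by Proposition \ref{exist} and formula
(\ref{en}) below. Since $E_N(\theta)$ is simple, the set where $\mathcal E=E_N$
is open and closed in $[\theta_0,\infty)$. It is therefore enough to prove
equality as $\theta\to\infty$ with $N$ fixed.

Write any solution of (\ref{rel}) as
\[
T=2\cosh\theta\prod_{k=1}^{N+1}\big((\hf+z_k)^2-v^2\big),\qquad \re z_k\ge-\hf .
\]
The last relation in (\ref{rel}) becomes
\[
\prod_k(z_k^2-v^2)\equiv
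\frac{(1-v^2)^{2N+1}D(v)}{4\cosh^2\theta\,(\qt-v^2)\prod_k\big((1+z_k)^2-v^2\big)}
\pmod{v^{2N+2}} .
\]
As $|1+z_k|\ge\hf$, each Taylor coefficient on the right is $O(e^{-2\theta})$.
Hence all $z_k\to0$. The constant term is then $(1+o(1))\epsilon^{2N+2}$, where
$\epsilon=(2pq\,e^{-\theta})^{1/(N+1)}$. Thus
\[
\prod_k\big(z_k^2/\epsilon^2-w^2\big)\longrightarrow(-w^2)^{N+1}+1 .
\]
Along subsequences, the numbers $z_k/\epsilon$ therefore converge to one root
from each pair $\pm w$ of roots of this polynomial. None of these roots is purely
imaginary.

The energy of $T$ is $\sum_k\big(-z_k^{-1}+(1+z_k)^{-1}\big)-N$. Let $\Sigma$ be
the sum of $1/w$ over the roots with $\re w>0$. For $T_1$ all $\re z_k\ge0$, so
$\epsilon\mathcal E\to-\Sigma$. The Perron--Frobenius vector is an eigenvector of
$t(u)$, and it gives another solution of (\ref{rel}). Hence
$\liminf\epsilon E_N\ge-\Sigma$. Since $E_N\le\mathcal E$, also
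$\epsilon E_N\to-\Sigma$.

In the uniform gauge, $-\epsilon H(\theta)$ converges to a non-negative matrix
that contains the $N+1$ moves only. This matrix is irreducible, because the moves
lead from any configuration to the one with all spins down, and from there to any
other. Its Perron--Frobenius eigenvalue is $\Sigma$ and is simple. Only one
eigenvalue of $-\epsilon H(\theta)$ can converge to it, so $\mathcal E=E_N$ for
large $\theta$. \QED

\section{Ground state energy}

We first evaluate the energy for $\theta\ge\theta_0$. Since
$(\ln f_c)'(\hf)-(\ln f_c)'(-\hf)=g(c)$, the reference function contributes
\[
(\ln T_1^0)'(\hf)-N=(2N+1)g(1)-g(\hf)+g(p)+g(q)-N=e_N ,
\]
where we used $g(1)=1-2\ln2$ and $g(\hf)=2-\pi$. Since $\ell(x)=O(x^2)$ at the
origin, we may differentiate $s\ell$ under the integral sign and let
$v\uparrow\hf$. This gives
\begin{equation}\label{en}
\frac{T_1'(\hf)}{T_1(\hf)}-N
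=e_N-\pi\int_0^\infty\ell(x)\,\frac{\cosh\pi x}{\sinh^2\pi x}\,dx .
\end{equation}

Fix $\theta\ge\theta_0$. By (\ref{W}) and Proposition \ref{exist}, $\ell(x)$ is
at most an $N$-independent multiple of $\tanh^{2N+1}(\pi x/2)$. The contribution
of $x\le1$ to (\ref{en}) is therefore exponentially small in $N$. For
$x=x_N+X\ge1$ we have
\[
\tanh^{2N+1}\frac{\pi x}2\le\exp(-e^{-\pi X}),\qquad
\frac{N\cosh\pi x}{\sinh^2\pi x}\le Ce^{-\pi X},
\]
and the last ratio converges to $\hf e^{-\pi X}$. Dominated convergence and
Propositions \ref{lim} and \ref{PF} yield
\begin{equation}\label{large}
G_N(\theta):=N\big(E_N(\theta)-e_N\big)\longrightarrow
-\frac{\pi^2}{12}-\frac{\theta^2}2,\qquad\theta\ge\theta_0 .
\end{equation}

To reach $\theta=i\psi$ we need two facts. The continuation of $E_N$ must remain
the ground state, and it must commute with the limit $N\to\infty$. Both follow
from the next result, which is proven in Appendix D.

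\begin{Proposition}\label{LY}
The function $E_N(\theta)$ extends holomorphically to the strip $|\im\theta|<\pi$.
For real $\psi$ with $|\psi|<\pi$, the ground state energy of $H(i\psi)$ is
$\re E_N(i\psi)$. For $\theta$ in the strip and real $\theta'$,
\begin{equation}\label{harnack}
|E_N''(\theta)|\le\frac{e^{|\re\theta-\theta'|}}{\cos^2(\hf\im\theta)}\,
\big(-E_N''(\theta')\big).
\end{equation}
\end{Proposition}

\noindent{\bf Proof of Theorem \ref{main}.}
The second difference $G_N(\theta_0)-2G_N(\theta_0+1)+G_N(\theta_0+2)$ is an
average of $G_N''$ over $[\theta_0,\theta_0+2]$. By (\ref{large}) it is bounded
in $N$. Averaging (\ref{harnack}) over $\theta'$ shows that $G_N''$ is bounded on
compact subsets of the strip, uniformly in $N$. As $G_N(\theta_0)$ and
$G_N(\theta_0+1)$ are bounded, the same holds for $G_N$. By Vitali's theorem the
convergence (\ref{large}) holds locally uniformly in the whole strip. At
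$\theta=i\psi$ this is (\ref{result}) for $|\psi|<\pi$.

For the endpoint we use the twist argument of \cite{LSM}. In the uniform gauge,
$\|\partial_\psi^2H(i\psi)\|\le C/N$. The energy $E_{\rm gs}(\psi)$ is a minimum
of expectation values, so $E_{\rm gs}(\psi)-C\psi^2/2N$ is concave on
$\mathbb R$. Since $E_{\rm gs}$ is also $2\pi$-periodic, it is Lipschitz with
constant $2\pi C/N$. The functions $N(E_{\rm gs}(\psi)-e_N)$ are thus
equicontinuous. Their convergence therefore extends to $\psi=\pi$ and is uniform
on $[0,\pi]$. \QED

The proof also allows differentiation in $\psi$, so that
$N E_{\rm gs}'(\psi)\to\psi$ for $|\psi|<\pi$. Moving the twist to the bond
$(j,j+1)$ identifies this derivative with the spin current. Hence for
$0<\psi<\pi$, in every ground state and on every bond,
\[
\big|\langle\sigma_j^x\sigma_{j+1}^y-\sigma_j^y\sigma_{j+1}^x\rangle\big|
=\frac\psi N+o\Big(\frac1N\Big),
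\]
where the $z$ axis is normal to the two fields. The leading term does not depend
on their strengths.

\section{Conclusions}

We have proven the conformal finite-size formula for the ground state of the
Heisenberg chain, for all strengths and directions of two non-zero boundary
fields. The analyticity that is usually assumed is here a property of a function
built by hand, and the retrieval of eigenstates from the functional relations
turns that function into an eigenvalue. The construction is needed only at large
imaginary angle. No information on Bethe roots at physical angles enters.

The theorem gives no rate for the remainder, which is expected to be smaller than
$1/N$ only by a logarithm. It does not cover a vanishing boundary field or the
excited states. It also leaves open the critical XXZ chain, where the
construction of section 3 would have to respect the periodicity of the $R$-matrix.

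\appendix
\numberwithin{equation}{section}

\section{Existence of the solution}

For an even holomorphic function $\gamma$ on $S$, put
$\|\gamma\|=\sup_S|\gamma(v)|/(1+|v|^2)$. Suppose that $\|\gamma\|$ is below a
small absolute constant. For $|v|\ge\qt$ we have $|\gamma/v^2|\le17\|\gamma\|$.
By Rouch\'e's theorem, $v^2-\gamma$ has exactly two zeros $\pm\kappa$ in $S$,
with $|\kappa^2|\le2\|\gamma\|$. The quotient $(v^2-\gamma)/(v^2-\kappa^2)$ is
holomorphic. It equals $1+O(\|\gamma\|)$ for $|v|\ge\qt$, and hence on all of $S$
by the maximum principle. This gives (\ref{fac}) with $\sup_S|m|\le C\|\gamma\|$.

The function $m$ depends holomorphically on $\gamma$. By Cauchy's estimate it is
a Lipschitz function of $\gamma$ on a smaller ball. If $\gamma$ is real on the
line, then so is $m$, and $\kappa^2=\gamma(0)e^{-m(0)}$.

Next we bound (\ref{U}) on $S$. There $|\qt m^2-v^2|\ge C^{-1}(m^2+|v|^2)$ for
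integers $m\ge1$. Each factor of the numerator is at most $C(1+k^2+|v|^2)$. Among
the $j-1$ values of $|k|$ that occur, the $i$-th largest is at most $j-i$.
Matching the factors gives $\|v^2U_j\|\le C^{j-1}$. For $\rho\in\mathcal B$ we
therefore have
\[
\|\gamma_k\|\le\eta_k:=(Ce^{-2\theta})^{k-1}.
\]

Write $|\rho|_S=\sup_j\sup_S|\rho_j|$. The exponential $e^{-z}$ is Lipschitz on
$\re z\ge-2$. So $\gamma_k$ and $m_k$ are Lipschitz in $\rho$ with constant
$C\eta_k$ for this norm. Moreover $\gamma_k(0)\ge0$, with equality exactly when
$\Pi_k=0$. We set
\[
\kappa_k=\varsigma_k\sqrt{\gamma_k(0)}\,e^{-m_k(0)/2}.
\]
Here $\sqrt{\gamma_k(0)}$ is a constant times
$\exp(-\hf\rho_{k-1}(0)-\hf\rho_{k+1}(0))$. It follows that $\kappa_k$, and then
$M_{k,n}$ on $S$, have size and Lipschitz constant at most $C\sqrt{\eta_k}$,
uniformly in $n\ge1$. The set $I(j,k)$ has fewer than $k$ elements. Hence the
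double sum in (\ref{NLIE}) has size and Lipschitz constant at most
$Ce^{-\theta}$, uniformly in $j$.

The function $\ell$ is bounded and non-negative, so $\re P_{j-1}s\ell\ge0$. Thus
for large $\theta$ the right side $\Phi(\rho)$ of (\ref{NLIE}) maps $\mathcal B$
to itself. Also $\ell$ is a $1$-Lipschitz function of the restriction of $\rho_2$
to the line. The operator $P_{j-1}s$ has norm $\hf$ into bounded functions on the
line. Into bounded functions on $S$ it has norm at most an absolute constant
$C_1$. Consider the norm
\[
\sup_{x}|\rho_2(ix)|+(4C_1)^{-1}|\rho|_S .
\]
For $\theta\ge\theta_0$, with $\theta_0$ independent of $N$, the map $\Phi$ is a
contraction with constant $\frac34$ in this norm. The set $\mathcal B$ is
complete, $\Phi$ is continuous in $\theta$, and $|\Phi(0)|_S\le C(1+\theta)$.
Proposition \ref{exist} follows.

\section{The scaling limit}

\subsection{Limiting equations}

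For $A\in\{0,1\}$ consider the following system for uniformly bounded continuous
functions $r_j(X)\ge-1$ on $\mathbb R$:
\begin{equation}\label{scal}
\begin{gathered}
r_j=P_{j-1}sL_1+\sum_{k\ge2}\sum_{n\in I(j,k)}P_nL_k,\\
L_1=\ln(1+e^{\varepsilon_1}),\qquad \varepsilon_1=\theta+r_2-Ae^{-\pi X},\\
L_k=\ln(1+e^{-\varepsilon_k}),\qquad
\varepsilon_k=2(k-1)\theta+r_{k-1}+r_{k+1}\quad(k\ge2).
\end{gathered}
\end{equation}
It is a contraction in the supremum norm, with constant $\hf+O(e^{-2\theta})$.
After enlarging $\theta_0$ if necessary, it has a unique solution.

Consider the translates $\rho_j(i(x+X))$ in two situations: $x\to\infty$ with $N$
fixed, and $x=x_N$ with $N\to\infty$. They are uniformly bounded and holomorphic
on a strip, so subsequences converge locally uniformly in $X$ for all $j$. By
(\ref{W}), $W(x+X)\to\exp(-Ae^{-\pi X})$, with $A=0$ in the first situation and
$A=1$ in the second. Also $U_k\to1$, and the terms containing $\kappa_k$ tend to
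zero. The bounds of Appendix A allow dominated convergence in (\ref{NLIE}). So
every limit point solves (\ref{scal}), and by uniqueness the translates converge.

For $A=0$ the solution is constant, by uniqueness and translation invariance. We
need the constant solutions in two cases: $A=0$, and the system with $L_1$
replaced by $0$. For a constant solution, $2r_1=L_1$ and
$2r_j-r_{j-1}-r_{j+1}=L_j$ for $j\ge2$. Thus $c_j=e^{(j-1)\theta+r_j}$ obeys
\[
c_j^2=c_{j-1}c_{j+1}+1\qquad(j\ge1),
\]
with $c_0=1$ in the first case and $c_0=0$ in the second. Subtracting consecutive
equations shows that $(c_{j-1}+c_{j+1})/c_j$ is independent of $j$. It equals
$2\cosh\theta$ because the $r_j$ are bounded. Hence, in the two cases,
\begin{equation}\label{const}
c_j=\frac{\sinh(j+1)\theta}{\sinh\theta}\qquad\text{and}\qquad
c_j=\frac{\sinh j\theta}{\sinh\theta}.
\end{equation}
The first case gives $e^{\rho_1(ix)}\to2\cosh\theta$, as claimed.

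\subsection{The proof of (\ref{dilog})}

Let $A=1$. The iterates of (\ref{scal}) starting from $0$ are bounded by some
$R$. Suppose all $r_j$ have total variation at most $V$. Then $L_1$ has variation
at most $V+e^{\theta+R}$, and $L_k$ has variation at most $Ce^{-2(k-1)\theta}V$
for $k\ge2$. For large $V$ the bound is reproduced by the iteration. So the
solution, which is smooth, has $r_j'\in L^1(\mathbb R)$ uniformly in $j$.

Its limits at $+\infty$ and $-\infty$ therefore exist, and they are the first and
second constant solutions in (\ref{const}). Writing $\varepsilon_j^\infty$ for
the limit at $+\infty$, we get
\[
e^{\varepsilon_j^\infty}=\frac{\sinh j\theta\,\sinh(j+2)\theta}{\sinh^2\theta},\qquad
\varepsilon_1(-\infty)=-\infty,\qquad
\varepsilon_j(-\infty)=\varepsilon_{j-1}^\infty\quad(j\ge2).
\]

We now apply the dilogarithm method \cite{KP}. On the line $P_n$ and $s$ have
Fourier multipliers $e^{-n|\omega|/2}$ and $1/(2\cosh\frac\omega2)$. Hence
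$(P_{j-2}+P_j)s=P_{j-1}$, and
\[
\varepsilon_j=\vartheta_j-\delta_{j1}e^{-\pi X}+\sum_{k\ge1}\mathcal K_{jk}L_k,\qquad
\vartheta_1=\theta,\quad\vartheta_j=2(j-1)\theta\ \ (j\ge2).
\]
Here $\mathcal K_{11}=P_1s$, and for $j,k\ge2$,
\[
\mathcal K_{1k}=\mathcal K_{k1}=P_{k-1},\qquad
\mathcal K_{jk}=\sum_{n\in I(j,k)}(P_{n-1}+P_{n+1})-\delta_{jk}P_0 .
\]
These are even convolutions of mass at most $2\min(j,k)$, and
$\mathcal K_{jk}=\mathcal K_{kj}$.

Insert this expression into
$\sum_j\int(L_j\varepsilon_j'-\varepsilon_jL_j')\,dX$. All sums and integrals
converge absolutely by the bounds above and because
$L_1\le e^{\theta+R}\exp(-e^{-\pi X})$. The terms with $\mathcal K$ cancel by
symmetry. One integration by parts gives
\begin{equation}\label{trick}
2\pi\int L_1e^{-\pi X}dX=\sum_j\int(L_j\,d\varepsilon_j-\varepsilon_j\,dL_j)
+\sum_j\vartheta_j\big(L_j(\infty)-L_j(-\infty)\big).
\end{equation}

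Put
\[
\mathcal R(\varepsilon)=\int_{-\infty}^\varepsilon
\Big(\ln(1+e^y)-\frac{y}{1+e^{-y}}\Big)dy .
\]
The integrand is even and has total integral $\pi^2/3$. The first sum in
(\ref{trick}) telescopes:
\[
\mathcal R(\varepsilon_1^\infty)-\sum_{j\ge2}\big(\mathcal R(-\varepsilon_j^\infty)
-\mathcal R(-\varepsilon_{j-1}^\infty)\big)
=\mathcal R(\varepsilon_1^\infty)+\mathcal R(-\varepsilon_1^\infty)=\frac{\pi^2}3 .
\]
For the second sum let $\mu_j=\ln(1+e^{-\varepsilon_j^\infty})$, so that
$\sum_{j\ge1}\mu_j=\ln(2\cosh\theta)-\theta$. That sum equals
\[
2\theta\ln(2\cosh\theta)+2\theta\sum_{j\ge2}(j-1)(\mu_j-\mu_{j-1})
=2\theta\ln(2\cosh\theta)-2\theta\sum_{j\ge1}\mu_j=2\theta^2 .
\]
This proves (\ref{dilog}) and completes the proof of Proposition \ref{lim}.

\section{Polynomiality}

Here $N$ and $\theta\ge\theta_0$ are fixed, and bounds may depend on both.

\subsection{The proof of (\ref{Tsys}) and (\ref{val})}

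Let $h$ be bounded and holomorphic on $S$. Shifting the contour extends $P_nh$ to
$|\re v|<\frac n2+\frac13$, and
$(P_nh)^++(P_nh)^-=P_{n-1}h+P_{n+1}h$ on $S$. The exponentials $e^{M_{k,n}}$
satisfy the multiplicative form of this identity, with
\[
e^{M_{k,0}}=e^{m_k}(1-\kappa_k^2/v^2)=1-\gamma_k/v^2 .
\]
For $j,k\ge2$, consider the indices $n\pm1$ with $n\in I(j,k)$. Counted with
multiplicity, they make up $I(j-1,k)$ and $I(j+1,k)$, together with one extra
index $0$ when $j=k$. So (\ref{NLIE}) gives
\[
e^{\rho_j^++\rho_j^-}=e^{\rho_{j-1}+\rho_{j+1}}(1-\gamma_j/v^2),\qquad j\ge2 .
\]
Together with (\ref{free}) and (\ref{U}), this is (\ref{Tsys}) on $S$ for
$j\ge2$.

In $|\re v|<\frac56$ the only poles of $e^{\rho_j}$ come from $M_{j,1}$. They lie
at $\pm\hf$ and are cancelled by the zeros of $b_j$. So $T_j$ is holomorphic in
this strip. Its value at $\hf$ is a positive multiple of
$(\hf+\kappa_j)^2-\qt$, which has sign $\varsigma_j$. Equation (\ref{Tsys}) at
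$v=0$ fixes $|T_j(\hf)|$, and (\ref{val}) follows for $j\ge2$.

The function $T_1=T_1^0e^{s\ell}$ is holomorphic and zero-free for
$|\re v|<\hf$. Since $\ell$ is smooth, $s\ell$ extends continuously to the
boundary, and $(s\ell)^++(s\ell)^-=\ell$ on the line. By (\ref{free}) and
(\ref{W}), this is (\ref{Tsys}) for $j=1$ on the line. Solving that equation for
$T_1^+$ continues $T_1$ holomorphically to $|\re v|<\frac56$, and the equation
then holds on $S$. As $\re s\ell$ is bounded, the continuation has polynomial
growth. Finally $T_1(\hf)=f(\hf)f(-\hf)e^{\ell(0)/2}=2pq$.

\subsection{Continuation to the plane}

Put $t_j=vT_j$, $t_{-1}=0$ and $\Delta_0=(\qt-v^2)^{2N+1}$. Then
$t_{j-1}t_{j+1}-t_j^+t_j^-=\Delta_j$ on $S$ for all $j\ge0$. Let
\[
\alpha(v)=t_0(v-\hf),\qquad\beta(v)=t_0(v+\hf)\,D(v-\hf).
\]
For $w=v-\frac{j+1}2\in S$ define
\begin{equation}\label{tau}
\tau_j(v)=\frac{\alpha(v)\,t_{j+1}(w+\hf)+\beta(v)\,t_{j-1}(w-\hf)}{t_j(w)} .
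\end{equation}
Then $\tau_0=t_1$. On the overlap of consecutive strips,
\[
t_j(w)\,t_{j-1}(w+\hf)\,\big(\tau_j(v)-\tau_{j-1}(v)\big)
=\alpha(v)\Delta_j(w+\hf)-\beta(v)\Delta_{j-1}(w).
\]
The right side vanishes by the explicit form of $\Delta_j$. For $j\ge1$ the only
zero of $t_j$ in $S$ is the simple zero at $w=0$. The numerator of (\ref{tau})
vanishes there as well, by (\ref{val}) and the identity
$\Pi_{j+1}=D(j/2)\Pi_{j-1}$. So the $\tau_j$ continue $t_1$ to the right
half-plane. Since $t_1$ is odd, it is entire.

To bound its growth, take $|\re w|\le\qt$ and $|w|\ge\qt$. The factors $e^{\rho}$
in (\ref{tau}) are bounded there uniformly in $j$, and the one in the denominator
is bounded away from zero. For $j\ge3$ the remaining parts of the ratios
$t_{j\pm1}(w\pm\hf)/t_j(w)$ are
\[
-e^{\theta}\big(w+\tfrac j2\big)\big(w+\tfrac{j+1}2\big)\frac{f(z+1)}{f(z)}
\qquad\text{and}\qquad
-\frac{e^{-\theta}}{(w+\frac{j-1}2)(w+\frac{j-2}2)}\,\frac{f(z-1)}{f(z)},
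\]
where $z=w+\frac{j-1}2$. The ratios of $f$ are bounded, by Stirling's formula.
Hence $|\tau_j(v)|$ is bounded by a fixed polynomial in $|v|$, uniformly in $j$.
The cases $j\le2$ have polynomial growth individually. The maximum principle
covers the discs $|w|\le\qt$. Thus $t_1$ is a polynomial, and so is $T_1$.

By Stirling's formula and Proposition \ref{lim},
$T_1(ix)\sim2\cosh\theta\;x^{2N+2}$. This is the first relation in (\ref{rel}).
The second was shown above, and the third is (\ref{Tsys}) for $j=1$.
Proposition \ref{poly} is proven.

\section{A Lee--Yang theorem for the angle}

The argument is in the spirit of \cite{ASF}. Identify a spin configuration with
the monomial $\prod z_j$, taken over its up spins. States are then multi-affine
polynomials in $z_1,\dots,z_N$. Call a polynomial {\it stable} if it does not
vanish when all its variables have positive real part. We use Theorem 1.1 of
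Borcea and Br\"and\'en \cite{BB}, with all variables rotated by a right angle:
{\it if a linear operator $\mathcal O$ on multi-affine polynomials has a stable
symbol $\mathcal O\big[\prod_j(z_j+w_j)\big]$, then it maps every stable
polynomial to a stable polynomial or to zero.}

A bond term of (\ref{Hth}) equals $1-2B$. In the two variables of the bond,
$Bz_1=Bz_2=z_1+z_2$ and $B1=B(z_1z_2)=0$. For $\epsilon>0$ the symbol of
$1+\epsilon B$ in these variables is
\[
(z_1+w_1)(z_2+w_2)+\epsilon(z_1+z_2)(w_1+w_2).
\]
At a zero with all real parts positive, the cross-ratio of the pair $z_1,w_2$ and
the pair $-w_1,-z_2$ would be $-\epsilon$. The two pairs would then separate each
other on a circle or a line. This is impossible, since they lie in opposite
half-planes. So the symbol is stable.

A boundary factor $1+\epsilon(\zeta\sigma^++\zeta^{-1}\sigma^-)$ has the symbol
$z+w+\epsilon(\zeta^{-1}+\zeta zw)$. We claim that it is stable when
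$0<\epsilon<1$ and $\re\zeta>0$. Rescaling $z$ and $w$ reduces the claim to
$\zeta=e^{i\chi}$ with $|\chi|<\pi/2$. The symbol vanishes when
$-w=(z+\epsilon\bar\zeta)/(1+\epsilon\zeta z)$. This M\"obius map has its pole in
the left half-plane. At $z=iy$ its real part has the sign of
$\cos\chi\,(1+y^2-2\epsilon y\sin\chi)$, which is positive. Hence $\re w<0$
whenever $\re z>0$, and the claim follows.

Fix positive numbers $a_j$ and $y_j$. For $\beta>0$ put
\[
Z_\beta(\theta)=\Big[e^{-\beta H(\theta)}\prod_j(1+a_jz_j)\Big]_{z_j=y_j}.
\]
Let $|\im\theta|<\pi$, and conjugate by the substitution
$z_j\mapsto e^{-\theta/2}z_j$. The two boundary terms then have
$\zeta=e^{\mp\theta/2}$, both with positive real part. The initial polynomial
becomes $\prod(1+a_je^{-\theta/2}z_j)$, which is stable. It is evaluated in the
end at $z_j=e^{\theta/2}y_j$, where the real parts are positive. By the Trotter
formula and Hurwitz's theorem, the invertible operator $e^{-\beta H}$ preserves
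stability in this gauge. Therefore
\begin{equation}\label{nz}
Z_\beta(\theta)\ne0\qquad\text{for}\quad|\im\theta|<\pi .
\end{equation}

The functions $F_\beta=-\beta^{-1}\ln Z_\beta$, chosen real on the real axis, are
holomorphic in the strip. For $\beta\ge1$ their real parts are bounded below on
compact sets. For real $\theta$ they converge to $E_N(\theta)$ as
$\beta\to\infty$, by the Perron--Frobenius theorem. By Vitali's theorem they
converge in the whole strip. The limit is a holomorphic extension of $E_N$, and
so does not depend on $a_j$ and $y_j$.

Now fix a real $\psi$ with $|\psi|<\pi$. The initial polynomials above span the
space of states, and the evaluations at positive points span its dual. We may
thus choose $a_j$ and $y_j$ so that the ground state projector of $H(i\psi)$
contributes to $Z_\beta(i\psi)$. Then $\re F_\beta(i\psi)$ converges to the
ground state energy, which therefore equals $\re E_N(i\psi)$.

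Finally, $Z_\beta$ is a holomorphic function of $e^\theta\in\mathbb C^*$. The
uniform gauge shows that its order of growth at $0$ and at $\infty$ is at most
$1/(N+1)<1$. By (\ref{nz}) its zeros have the form $e^\theta=-e^{\lambda_k}$ with
real $\lambda_k$. Hadamard's factorization gives
\[
-F_\beta''(\theta)=\frac1\beta\sum_k\frac1{4\cosh^2\hf(\theta-\lambda_k)} .
\]
For real $\lambda$ and $\theta'$ one has
\[
\big|\cosh\hf(\theta-\lambda)\big|\ge\cos(\hf\im\theta)\,
e^{-|\re\theta-\theta'|/2}\cosh\hf(\theta'-\lambda).
\]
So (\ref{harnack}) holds for $F_\beta$, and in the limit for $E_N$. This proves
Proposition \ref{LY}.

\end{document}
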